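\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbb I}
\newcommand{\e}{\mathsf e}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathcal P_0}
\newcommand{\tr}{\operatorname{tr}}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\title{Finite-sample tests of independence in contamination models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contamination model $L=(1-p)F_0+pF$ on $\R^d$, with $F_0$ known, we test
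whether the coordinates of $F$ are mutually independent. For $d=2$, Lopez,
Milhaud and Vandekerkhove proposed an Inversion--Best Matching (IBM) test. They
proved its asymptotic validity at a fixed null distribution, under interiority,
identifiability and non-degeneracy assumptions. For every $d$, we construct a
non-randomised test whose level is at most $\alpha$ for every sample size and
every null distribution, with none of these assumptions. Wherever they do hold,
the two tests take the same decision with probability tending to one. The
underlying joint central limit theorem extends to vanishing weights
$p\gg n^{-1/2}$, and this range is optimal. By contrast, the IBM test can reject
a true null with probability tending to one when $n^{-1/2}\ll p\ll n^{-1/4}$.
The new test is consistent against every distribution outside the null, at any
prescribed separation rate slower than $n^{-1/2}$. We also construct a randomised
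test whose rejection probability is exactly $\alpha$ on the whole null, for every
$n$. It has the same first-order behaviour under an algebraic uniqueness
condition, and it is consistent against every alternative that an exact test can
detect.
\end{abstract}

\section{Introduction}

A contamination model mixes a known source with an unknown one. The data
$X_1,\dots,X_n$ are i.i.d.\ in $\R^d$, $d\ge2$, with cumulative distribution
function (cdf)
\begin{equation}\label{eq:model}
 L=L_{p,F}:=(1-p)F_0+pF,
\end{equation}
where the cdf $F_0$ is given but $p$ and $F$ are not. In multiple testing, for
example, $F_0$ is the law of the statistics on null units, and the proportion $p$
of other units is often small \citep{PS}. We test
\begin{equation}\label{eq:null}
 H_0:\quad L\in\Po:=\{L_{p,F}:\ p\in\Theta,\ F=F_1\otimes\dots\otimes F_d\}.
\end{equation}
Here $\Theta\subset[0,1]$ is a closed interval with non-empty interior, possibly
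$[0,1]$. The hypothesis is stated in terms of $L$ because a dependent $F$ with
$L_{p,F}\in\Po$ cannot be detected.

\citet{LMV}, hereafter LMV, treat $d=2$ with $\Theta\subset(0,1]$. Their
Inversion--Best Matching (IBM) test inverts \eqref{eq:model} at each candidate
weight and minimises a Cram\'er--von Mises distance to product form. Their main
results are a joint central limit theorem for the weight and the discrepancy, and
the validity of a multiplier bootstrap. Both hold at a fixed distribution and
under regularity assumptions. These restrictions matter: LMV report a level of
$20.8\%$ instead of $5\%$ in one design, and of $100\%$ on null data mimicking a
prostate cancer study with $p\approx0.08$. \citet{HNK} give kernel tests for a
related problem with two mixtures, again with asymptotic guarantees at fixed
weights.

This paper proves four things, in every dimension and for arbitrary $F_0$.
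\begin{enumerate}
\item The null joint central limit theorem of LMV holds, for modified estimators,
uniformly over regular nulls with $\sqrt n\,p\to\infty$
(Theorem~\ref{thm:clt}). The IBM procedure itself fails on part of this range
(Proposition~\ref{prop:fail}).
\item A non-randomised test has level at most $\alpha$ on all of $\Po$, for every
$n$. It is asymptotically equivalent to the IBM test under the assumptions of
LMV, and consistent against every $L\notin\Po$ (Theorem~\ref{thm:main}).
\item A randomised test has rejection probability exactly $\alpha$ on all of
$\Po$, for every $n$. We determine the alternatives that such tests can detect,
and ours detects all of them (Theorem~\ref{thm:exact}).
\item Neither the range of weights nor the separation rate in (ii) can be
improved (Proposition~\ref{prop:sharp}).
\end{enumerate}

Several ingredients come from earlier work. The inversion, and the objects
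$\xi_F$ and $\Psi_F$ below, are those of LMV when $d=2$. Spending part of the
level on a confidence set for a nuisance parameter is due to \citet{BB}.
Finite-sample inference without asymptotic loss was obtained for a bounded scalar
mean by \citet{RW}. \citet{MTR} achieve it by betting the derivative of a
Gaussian conditional expectation, a device that also underlies the central limit
theorem of \citet{SV}. Our Lemma~\ref{lem:hedge} is a Hilbert-space version of
that device, which tolerates a bias and keeps the martingale inside $[0,1]$.
Reducing bounded data to coin flips to get exact tests follows \citet{Schlag}.
\citet{SDL} test polynomial constraints near singularities through unbiased
estimators, and \citet{McC} studies tests through their power polynomials.

Section~\ref{sec:inv} deals with inversion and identifiability, and
Section~\ref{sec:tests} with the estimators and the tests.
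Section~\ref{sec:disc} lists limitations. Proofs are in Appendix~\ref{app:proofs},
and the lower bounds in Appendix~\ref{app:example}.

\paragraph{Notation.} Finite measures are identified with their distribution
functions on $(-\infty,+\infty]^d$. We write $\|w\|$ for the sup-norm of $w$ and
$w^{(j)}$ for its $j$th marginal, with $F_{0,j}=F_0^{(j)}$. A function is
\emph{of product form} if it equals $h_1\otimes\dots\otimes h_d$ for some
functions $h_j$. For a product cdf $H$, $H_{-j}$ is the product of its marginals
other than $H_j$. The point mass at $x$ has cdf $\e_x$, the empirical cdf is
$\widehat L_n$, and $\G_n=\sqrt n(\widehat L_n-L)$. A probability measure $G$ on
$\R^d$ is fixed, and $\langle\cdot,\cdot\rangle_G$, $\|\cdot\|_G$ refer to
$L^2(G)$. The level $\alpha\in(0,1)$ is fixed. In asymptotic statements, $L$, $p$
and $F$ may depend on $n$.

\section{Inversion and identifiability}\label{sec:inv}

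\subsection{Monotone inversion and linearisation}

For a cdf $L$, let $\rho_q(L)=\inf_H\|L-L_{q,H}\|$, the infimum being over
product cdfs. Then $\rho(L)=\inf_{q\in\Theta}\rho_q(L)$ is the Kolmogorov
distance from $L$ to $\Po$. For $q>0$, we invert the marginals and make them
monotone:
\begin{equation}\label{eq:inv}
 H_j^{L,q}(x)=\min\Bigl\{1,\ \sup_{y\le x}\Bigl[F_{0,j}(y)+\frac{L^{(j)}(y)-F_{0,j}(y)}q\Bigr]\Bigr\}.
\end{equation}
These are cdfs. Put $H_j^{L,0}=F_{0,j}$, $H^{L,q}=\bigotimes_jH_j^{L,q}$ and
$\delta(L,q)=\|L-L_{q,H^{L,q}}\|$. For a product cdf $H$, define
\[
 \xi_H(w)=w-\sum_{j}w^{(j)}\otimes H_{-j},\qquad
 \Psi_H=\xi_H(F_0-H),\qquad \ell_H=(I-\Pi_H)\,\xi_H,
\]
where $\Pi_H$ is the $L^2(G)$-projection onto $\Psi_H$, or zero if
$\|\Psi_H\|_G=0$. Note that $\|\ell_H(w)\|_G\le\|\xi_H(w)\|\le(d+1)\|w\|$. When
$d=2$ we have $\Psi_F=K_0+\Delta$, where
\[
 K_0=F_0-F_{0,1}\otimes F_{0,2},\qquad \Delta=(F_1-F_{0,1})\otimes(F_2-F_{0,2}).
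\]

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item The map $q\mapsto\delta(L,q)$ is continuous, and
$\rho_q(L)\le\delta(L,q)\le(d+1)\rho_q(L)$. In particular, $\rho(L)>0$ for every
$L\notin\Po$.
\item For product cdfs $F$ and $H$,
$\ \|\xi_H(L_{p,F}-F_0)+p\Psi_H\|\le\binom d2\,p\max_j\|F_j-H_j\|^2$.
\end{enumerate}
\end{lemma}

By (ii), $\ell_H(L-F_0)$ is quadratically small under the null, and the bound
contains no negative power of $p$.

\subsection{Regular null distributions}

For a null pair $(p,F)$, let $\Sigma_{p,F}$ be the covariance operator of
$\ell_F(\e_X)$ in $L^2(G)$ when $X\sim L_{p,F}$.

\begin{definition}\label{def:reg}
A sequence of null pairs $(p,F)$ is \emph{regular} if $\sqrt n\,p\to\infty$ and,
for some $c>0$ not depending on $n$,
\begin{enumerate}[label=(R\arabic*)]
\item $\rho_q(L_{p,F})\ge c\min(|q-p|,p)$ for all $q\in\Theta$;
\item $\|\Psi_F\|_G\ge c$;
\item $\|\Sigma_{p,F}\|_{\rm op}\ge c$.
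\end{enumerate}
\end{definition}

Regularity will never be needed for the level of our tests. It serves only to
compare them with the \emph{oracle test}
\[
 \psi_n^\circ=\1\{\|\ell_F(\G_n)\|_G^2>z_{p,F}\},
\]
where $z_{p,F}$ is the $(1-\alpha)$-quantile of $\|Z\|_G^2$ for
$Z\sim\mathcal N(0,\Sigma_{p,F})$.

Assumptions 1--3 of LMV concern a fixed pair, with $d=2$ and
$\Theta\subset(0,1]$. They require that $p$ be interior to $\Theta$, that
$c_G:=\inf_{q\in\Theta}\|K_0+(p/q)\Delta\|_G>0$, and that $\Sigma_{p,F}\ne0$.
Under them, Corollary~3.7 and Theorem~3.12 of LMV show that the IBM statistic is
$p^{-2}\|\ell_F(\G_n)\|_G^2+o_P(1)$, and that its critical value tends to
$p^{-2}z_{p,F}$ in probability. The IBM test then equals $\psi_n^\circ$ with
probability tending to one.

The following condition on $F$ does not involve the weight.

\smallskip
\noindent\textbf{(U)} $\Psi_F$ is not identically zero, and there is no real
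$y\ne0$ for which $F_0-yF$ is of product form.

\begin{proposition}\label{prop:reg}
\begin{enumerate}
\item Assumptions 1--3 of LMV imply regularity.
\item Condition (U) implies (R1), with a constant that depends on neither $p$ nor
$\Theta$.
\item Let $d=2$. Then (U) holds if $\Delta\notin\R K_0$. It holds for every $F$
if $F_0$ is not a sum of two functions of product form.
\end{enumerate}
\end{proposition}

\subsection{Fitting the null model}

Given a cdf $\widetilde L$, let $\widehat p$ be the largest minimiser of
$\delta(\widetilde L,\cdot)$ on $\Theta$, and let
$\widehat F=H^{\widetilde L,\widehat p}$. We write $\widehat\Psi$,
$\widehat\Pi$, $\widehat\ell$ for $\Psi_{\widehat F}$, $\Pi_{\widehat F}$,
$\ell_{\widehat F}$. Given also a radius $r$, put
\begin{equation}\label{eq:b}
 \mathcal I=\{q\in\Theta:\delta(\widetilde L,q)\le(d+1)r\},\qquad
 b=\min\Bigl\{d+1,\ \binom d2\frac{((d+2)r+\operatorname{diam}\mathcal I)^2}{\min\mathcal I}\Bigr\},
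\end{equation}
with $b=d+1$ if $\mathcal I$ is empty or contains $0$.

\begin{lemma}\label{lem:fit}
Let $L=L_{p,F}\in\Po$ and $\|\widetilde L-L\|\le r$. Then
$\|\widehat\ell(L-F_0)\|_G\le b$. If moreover (R1)--(R2) hold and $r/p$ is small
enough, then
\[
 |\widehat p-p|=O(r),\qquad
 \max_j\|\widehat F_j-F_j\|+\|\widehat\ell-\ell_F\|_{\rm op}=O(r/p),\qquad b=O(r^2/p).
\]
The operator norm refers to $\|\cdot\|$, and the constants depend only on $c$ and
$d$.
\end{lemma}

\section{Estimation, tests and their properties}\label{sec:tests}

\subsection{A uniform joint central limit theorem}

Fit the null model to $\widetilde L=\widehat L_n$ and set
\[
 \widetilde p_n=-\frac{\langle\xi_{\widehat F}(\widehat L_n-F_0),\widehat\Psi\rangle_G}{\|\widehat\Psi\|_G^2},
 \qquad \mathbb W_n=\sqrt n\,\widehat\ell(\widehat L_n-F_0).
\]

\begin{theorem}\label{thm:clt}
Along any null sequence with (R1)--(R2) and $\sqrt n\,p\to\infty$,
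\[
 \sqrt n(\widetilde p_n-p)=-\frac{\langle\xi_F(\G_n),\Psi_F\rangle_G}{\|\Psi_F\|_G^2}
 +O_P\Bigl(\frac1{\sqrt n\,p}\Bigr),\qquad
 \|\mathbb W_n-\ell_F(\G_n)\|=O_P\Bigl(\frac1{\sqrt n\,p}\Bigr).
\]
If $F$ is fixed and $p\to p_\infty\in[0,1]$, the pair
$(\sqrt n(\widetilde p_n-p),\mathbb W_n)$ converges weakly to the Gaussian
element obtained by replacing $\G_n$ with an $L_{p_\infty,F}$-Brownian bridge.
\end{theorem}

For $d=2$ and a fixed interior weight, these are the null expansions of LMV
(their discrepancy process corresponds to $\mathbb W_n/p$). The next result shows
that the IBM procedure has no such extension. It accounts for the failure on the
prostate data. We use the null form of the bootstrap, as in the simulations of
LMV.

\begin{proposition}\label{prop:fail}
Let $d=2$, and let $F_0$ and $F$ be fixed product cdfs with $\|\Delta\|_G>0$ and
$\Sigma_{0,F}\ne0$. Suppose that $\sqrt n\,p\to\infty$ and $n^{1/4}p\to0$. This
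sequence is regular for $\Theta=[0,1]$. Yet, for any search interval
$[\theta_n,1]$ with $\theta_n>0$, the IBM estimate of the weight tends to $1$ in
probability, and the IBM test rejects with probability tending to one.
\end{proposition}

\subsection{Calibration by a bounded martingale}\label{sec:hedge}

The calibration takes vectors $Y_1,\dots,Y_N\in L^2(G)$ and returns a number
$V\in[0,1]$. Its parameters are a bound $\kappa\ge1$ on $\|Y_i\|_G$, a bias bound
$b\in[0,\kappa]$, a starting value $a\in(0,1)$, and
$0<\eps<\min(a,1-a)/2$.

Let $N'=N-\lceil\sqrt N\rceil$. If $N'\le0$, put $V=a$. Otherwise let
$\widehat\Sigma$ be the average of $Y_i\otimes Y_i$ over $i>N'$, and let
$Z\sim\mathcal N(0,\widehat\Sigma)$. Fix a smooth non-decreasing function
$\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
 g(x)=\eps+(1-2\eps)\,\vartheta\Bigl(\frac{\|x\|_G^2-t}\eps\Bigr),\qquad
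 u_k(x)=\EE_Z\,g\bigl(x+\sqrt{1-k/N'}\,Z\bigr),
\]
where $t$ is the smallest number for which $u_0(0)=a$. It exists because
$u_0(0)$ decreases continuously from $1-\eps$ to $\eps$ as $t$ increases. Let
$S_k=N'^{-1/2}\sum_{i\le k}Y_i$ and $h_k=\nabla u_k(S_{k-1})$. Start from
$V_0=a$ and set
\begin{equation}\label{eq:hedge}
 V_k=V_{k-1}+\frac{\langle h_k,Y_k\rangle_G-b\|h_k\|_G}{\sqrt{N'}}\;
 \1\Bigl\{\frac{2\kappa\|h_k\|_G}{\sqrt{N'}}\le\min(V_{k-1},1-V_{k-1})\Bigr\}.
\end{equation}
Finally, $V=V_{N'}$ and $S=S_{N'}$.

\begin{lemma}\label{lem:hedge}
Let the $Y_i$ be i.i.d.\ with $\|\EE Y_1\|_G\le b$.
\begin{enumerate}
\item We have $0\le V\le1$ and $\EE V\le a$, with $\EE V=a$ if $b=0$.
\item Consider a sequence of such problems with $a\to\alpha$, $\eps\to0$,
$\EE\|Y_1\|_G^2=O(1)$ and
\begin{equation}\label{eq:cond}
 \eps^{-4}\bigl(\kappa^2N^{-1/4}+b\sqrt N\bigr)\to0 .
\end{equation}
Suppose that $\sup_x|\PP(\|S\|_G^2\le x)-\Phi_n(x)|\to0$ for uniformly
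equicontinuous cdfs $\Phi_n$, and let $\Phi_n(z_n)=1-\alpha$. Then both $V$ and
$\1\{V\ge1-2\eps\}$ equal $\1\{\|S\|_G^2>z_n\}+o_P(1)$.
\end{enumerate}
\end{lemma}

\subsection{A test with guaranteed level}\label{sec:main}

Fix a non-increasing function $\eps:[4,\infty)\to(0,\alpha(1-\alpha)/8]$ that
tends to $0$ and satisfies $\inf_x\eps(x)\log x>0$. An example is
$\eps(x)=\alpha(1-\alpha)/(8\log x)$. For $n<4$ the test never rejects. For
$n\ge4$ it reads the sample in three stages.

\paragraph{Stage 1: strength of the contamination.} Let
\[
 \tau=\min\Bigl\{k\ge1:\Bigl\|\sum_{i\le k}(\e_{X_i}-F_0)\Bigr\|\ge\sqrt n\Bigr\}\wedge\lfloor n/4\rfloor,
 \qquad\Lambda=n/\tau .
\]
Write $\eps=\eps(\Lambda)$ and
$r_k=k^{-1/2}\bigl(2^{d+1}+\sqrt{\log(1/\eps)/2}\bigr)$.

\paragraph{Stage 2: pilot fit.} Let $\widetilde L$ be the empirical cdf of the
next $m=\lfloor n/\sqrt\Lambda\rfloor$ observations. Compute $\widehat p$,
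$\widehat\ell$, and the bound $b$ of \eqref{eq:b} with $r=r_m$.

\paragraph{Stage 3: decision.} There remain $N=n-\tau-m\ge n/4$ observations,
with empirical cdf $L'$. Compute $V$ from their images
$Y_i=\widehat\ell(\e_{X_i}-F_0)$, with $\kappa=d+1$ and
$a=(\alpha-2\eps)(1-2\eps)$. The test is
\[
 \psi_n=\1\Bigl\{V\ge1-2\eps\quad\text{or}\quad\min_{q\in\Theta}\delta(L',q)>(d+1)r_N\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, $F_0$, $G$ and $\Theta$ be arbitrary.
\begin{enumerate}
\item For every $n$ and every $L\in\Po$, $\PP_L(\psi_n=1)\le\alpha$.
\item Along every regular sequence, $\PP(\psi_n\ne\psi_n^\circ)\to0$ and
$\PP(\psi_n=1)\to\alpha$. In particular, under the assumptions of LMV, $\psi_n$
equals the IBM test with probability tending to one. The same is then true under
every contiguous sequence of alternatives.
\item We have $\PP_L(\psi_n=1)\to1$ along any sequence of cdfs $L$ such that
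either
\[
 \frac{\sqrt n\,\rho(L)}{\sqrt{\log(1/\eps(n))}}\to\infty,
 \qquad\text{or}\qquad
 \sqrt n\,\rho(L)\to\infty\ \text{ and }\ \liminf\frac{\rho(L)}{\|L-F_0\|}>0 .
\]
In particular, $\psi_n$ is consistent against every fixed $L\notin\Po$.
\end{enumerate}
\end{theorem}

Given any $\omega_n\to\infty$, one can choose $\eps(\cdot)$ so that the test is
uniformly consistent at distance $\omega_n/\sqrt n$ from $\Po$.
Appendix~\ref{app:example} shows that some diverging factor $\omega_n$ is
unavoidable for a test satisfying (ii). It also exhibits distributions outside
$\Po$ on which the IBM contrast vanishes. They are detected by $\psi_n$.

\subsection{A test with exact level}

The test $\psi_n$ may be conservative at irregular nulls. One can ask instead for
a rejection probability equal to $\alpha$ on all of $\Po$. This requires
randomisation in general, since point masses are null when $1\in\Theta$. A
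randomised test is a statistic with values in $[0,1]$, read as the probability of
rejecting.

Let $\mathcal V\supset\Po$ be the set of cdfs $L$ such that, with $A=L-F_0$,
\begin{enumerate}[label=(\alph*)]
\item $A+qF_0$ is of product form for some complex number $q$; or
\item $F_0$ is a product cdf and $\xi_{F_0}(A)=0$.
\end{enumerate}

\begin{theorem}\label{thm:exact}
For every $d\ge2$, $F_0$, $G$ and $\Theta$, there are explicit randomised tests
$\varphi_n$ with the following properties.
\begin{enumerate}
\item For every $n$ and every $L\in\Po$, $\EE_L\varphi_n=\alpha$.
\item Along every regular sequence in which $F$ is fixed and satisfies (U),
$\varphi_n-\psi_n^\circ\to0$ in probability.
\item For every fixed $L\notin\mathcal V$, $\EE_L\varphi_n\to1$.
\end{enumerate}
Conversely, any test satisfying (i) has power exactly $\alpha$ at every
$L\in\mathcal V$.
\end{theorem}

The construction, in Appendix~\ref{app:exact}, removes the bias $b$. The weight
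is eliminated to give a homogeneous polynomial in $L-F_0$ that vanishes on $\Po$.
By homogeneity and Wald's identity, this polynomial still has mean zero when it
is evaluated at independent \emph{stopped} sums. Stopping makes the increments
small enough for Lemma~\ref{lem:hedge} on the whole range $\sqrt n\,p\to\infty$.

\section{Discussion}\label{sec:disc}

The level guarantees are non-asymptotic, but the statements on power are
asymptotic. The constants in $r_k$ are crude, and we make no claim about power at
moderate sample sizes. Lemma~\ref{lem:hedge}(i) holds for any predictable $h_k$,
so the Gaussian expectations can be simulated without affecting the level. The
level is also unaffected if $G$ is computed from Stage~2, but we have proved the
equivalence with the oracle only for fixed $G$.

We have not extended the central limit theorem of LMV around pseudo-true values
under a fixed alternative. The equivalence in Theorem~\ref{thm:exact} needs (U),
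unlike that in Theorem~\ref{thm:main}. For $d=2$ this is a restriction only when
$F_0$ is a sum of two functions of product form.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:emp}
For every $L$, $k\ge1$ and $x>0$,
\[
 \PP(\|\G_k\|>2^{d+1}+x)\le e^{-2x^2},\qquad
 \EE\max_{j\le k}\Bigl\|\sum_{i\le j}(\e_{X_i}-L)\Bigr\|^4\le C_dk^2 .
\]
With $\lambda=\sqrt n\|L-F_0\|$, we have $\Lambda=O_P(1+\lambda)$. If
$\lambda\to\infty$, then $\PP(\lambda/3\le\Lambda\le2\lambda)\to1$.
\end{lemma}

\begin{proof}
By symmetrisation, $\sqrt k\,\EE\|\G_k\|\le2\EE\|\sum_i\sigma_i\e_{X_i}\|$ with
independent signs $\sigma_i$. Condition on the data and sort them by one
coordinate. The supremum over that coordinate is a maximum over partial sums of
independent symmetric vectors. L\'evy's inequality removes it at the cost of a
factor $2$. After $d$ such steps we get $\EE\|\G_k\|\le2^{d+1}$. The bounded
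differences inequality gives the tail bound, and Doob's inequality then gives the
moment bound.

Consequently, uniformly over $k\le sn$,
\[
 \Bigl\|\sum_{i\le k}(\e_{X_i}-F_0)\Bigr\|=\frac{k\lambda}{\sqrt n}+O_P(\sqrt{sn}).
\]
Taking $s=1/(C(1+\lambda))$ with $C$ large shows that $\Lambda=O_P(1+\lambda)$.
If $\lambda\to\infty$, take $s=3/\lambda$. With probability tending to one, the
level $\sqrt n$ is first reached between the times $n/(2\lambda)$ and
$3n/\lambda$.
\end{proof}

Given points $u,v$ and an index $j$, let $u',v'$ be obtained by exchanging their
$j$th coordinates. The associated \emph{minor} is the symmetric bilinear form
with $\m(w,w)=w(u)w(v)-w(u')w(v')$. By right-continuity we may restrict to
coordinates in $\mathbb Q\cup\{+\infty\}$, and list the minors as
$\m_1,\m_2,\dots$

\begin{lemma}\label{lem:minor}
\begin{enumerate}
\item A function $w$ is of product form if and only if $\m(w,w)=0$ for all
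minors.
\item Let $H$ be a product cdf and let $w$ have total mass zero. If $\m(w,H)=0$
for all minors, then $\xi_H(w)=0$.
\item There are linear combinations $Q_1,Q_2,\dots$ of minors, depending only on
$F_0$, with
\[
 |Q_k(w,w')|\le2^{-k}\|w\|\,\|w'\|,\qquad Q_k(F_0,F_0)=0,
\]
such that every product cdf $F$ satisfying (U) has $Q_k(F,F_0)\ne0$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v^{[j]}$ be $v$ with its $j$th coordinate replaced by $u_j$. Exchanging
coordinates one at a time shows that
\[
 w(u)w(v)^{d-1}-\prod_jw(v^{[j]})
\]
is a sum of minors of $w$, each multiplied by a monomial in values of $w$.
Choosing $v$ with $w(v)\ne0$ proves the non-trivial half of (i). For (ii), apply
the identity to $H+sw$ with $v=(\infty,\dots,\infty)$. The minors are $O(s^2)$,
while the displayed expression is $s\,\xi_H(w)(u)+O(s^2)$.

For (iii), let $Q_k$ be a small positive multiple of $\m_k$ if $F_0$ is a
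product. Otherwise fix a minor $\m_*$ with $\m_*(F_0,F_0)\ne0$, and let $Q_k$ be
a small positive multiple of
\[
 \m_k-\frac{\m_k(F_0,F_0)}{\m_*(F_0,F_0)}\,\m_* .
\]
Suppose that all $Q_k(F,F_0)$ vanish. Then there is $\theta$ such that
$\m(F,F_0)=\theta\,\m(F_0,F_0)$ for all minors. If $\theta\ne0$, all minors of
$F_0-F/(2\theta)$ vanish, so this function is of product form. If $\theta=0$,
part (ii) with $w=F_0-F$ gives $\Psi_F=0$. Both conclusions contradict (U).
\end{proof}

For $Q=Q_k$, write $\beta(w)=-2Q(w,F_0)$ and $\gamma(w)=Q(w,w)$. Let $F$ be a
product cdf and $A=L_{p,F}-F_0$. Expanding $Q(A+pF_0,A+pF_0)=p^2Q(F,F)=0$ gives
\begin{equation}\label{eq:elim}
 \gamma(A)=p\,\beta(A),\qquad\text{and also}\qquad\beta(A)=-2p\,Q(F,F_0).
\end{equation}

\subsection{Proofs for Section~\ref{sec:inv}}

\emph{Lemma~\ref{lem:inv}.} (i) Continuity is clear for $q>0$. At $0$ it follows
from $\|L_{q,H}-F_0\|\le q$. The lower bound holds because $H^{L,q}$ is a product
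cdf, and the upper bound is trivial for $q=0$. Let $q>0$ and let $H$ be any
product cdf. The bracket in \eqref{eq:inv} is within $\|L-L_{q,H}\|/q$ of $H_j$.
Taking the running supremum and truncating at $1$ leaves $H_j$ unchanged and does
not increase distances. Hence $\|L_{q,H^{L,q}}-L_{q,H}\|\le d\|L-L_{q,H}\|$,
which gives the upper bound. If $\rho(L)=0$, the continuous function
$\delta(L,\cdot)$ has a zero on $\Theta$, so $L\in\Po$.

(ii) We have $\xi_H(L_{p,F}-F_0)+p\Psi_H=p\,\xi_H(F-H)$. Moreover, $\xi_H(F-H)$
is the remainder of the first-order Taylor expansion of
$s\mapsto\bigotimes_j(H_j+s(F_j-H_j))$ between $0$ and $1$. The second derivative
of this map is at most $d(d-1)\max_j\|F_j-H_j\|^2$ in absolute value. \qed

\medskip
\noindent\emph{Proposition~\ref{prop:reg}.} (i) Conditions (R2) and (R3) are
immediate. For $q\in\Theta$ and a product cdf $H$, put $E=L-L_{q,H}$. Let $D_q$ be
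the inverted function $(L-(1-q)F_0)/q$ minus the product of its marginals.
Expanding $D_q$ around $F_0$ and around $H$ gives
\[
 (q-p)\Bigl(K_0+\frac pq\Delta\Bigr)=qD_q=\xi_H(E)-\frac{E^{(1)}\otimes E^{(2)}}q .
\]
Thus $c_G|q-p|\le(3+1/\min\Theta)\|E\|$, which is (R1).

(ii) Choose $Q=Q_k$ with $\theta:=|Q(F,F_0)|>0$. Let $A=L_{p,F}-F_0$,
$A'=L_{q,H}-F_0$ and $s=\|A-A'\|$. Suppose that $s\le p\theta/2$. Then
$|\beta(A')|\ge p\theta$. By \eqref{eq:elim} and $\|A\|\le p$,
\[
 |q-p|\,|\beta(A')|=\bigl|\gamma(A')-\gamma(A)-p\,\beta(A'-A)\bigr|
 \le s(2p+s)+2ps\le5ps .
\]
In all cases, therefore, $s\ge(\theta/5)\min(|q-p|,p)$.

(iii) If $\Psi_F=0$, then $\Delta=-K_0$ and
$F_0=F_{0,1}\otimes F_2+F_1\otimes(F_{0,2}-F_2)$. If $F_0-yF$ is of product form
with $y\ne0$, its minors with $v=(\infty,\infty)$ give $K_0-y(K_0+\Delta)=0$. In
both cases $\Delta\in\R K_0$, and $F_0$ is a sum of two functions of product
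form. \qed

\medskip
\noindent\emph{Lemma~\ref{lem:fit}.} By Lemma~\ref{lem:inv}(i),
$p\in\mathcal I$, and hence $\widehat p\in\mathcal I$. So
$\|L-L_{\widehat p,\widehat F}\|\le(d+2)r$. The $j$th marginal of this difference
is $p(F_j-\widehat F_j)+(p-\widehat p)(\widehat F_j-F_{0,j})$. Therefore
\begin{equation}\label{eq:marg}
 p\,\|F_j-\widehat F_j\|\le(d+2)r+\operatorname{diam}\mathcal I .
\end{equation}
Since $(I-\widehat\Pi)\widehat\Psi=0$, Lemma~\ref{lem:inv}(ii) and the trivial
bound $d+1$ give $\|\widehat\ell(L-F_0)\|_G\le b$.

Every $q\in\mathcal I$ has $\rho_q(L)\le(d+2)r$. If $(d+2)r<cp$, then (R1) forces
$|q-p|\le(d+2)r/c$. With \eqref{eq:marg}, this bounds $\widehat p-p$,
$\widehat F_j-F_j$ and $b$ as stated. Finally, $\xi_H$ and $\Psi_H$ are Lipschitz
in the marginals of $H$. By (R2), so is $\Pi_H$ near $H=F$. \qed

\subsection{Proofs of Theorem~\ref{thm:clt} and Proposition~\ref{prop:fail}}

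\emph{Theorem~\ref{thm:clt}.} Apply Lemma~\ref{lem:fit} with
$r=\|\widehat L_n-L\|=O_P(n^{-1/2})$. Then
$s:=\max_j\|\widehat F_j-F_j\|=O_P(1/(\sqrt n\,p))$. By Lemma~\ref{lem:inv}(ii),
\[
 \sqrt n\,\xi_{\widehat F}(\widehat L_n-F_0)
 =\xi_F(\G_n)-\sqrt n\,p\,\widehat\Psi+O_P(s+\sqrt n\,p\,s^2)
\]
in sup-norm, and the remainder is $O_P(1/(\sqrt n\,p))$. Take the inner product
with $\widehat\Psi$, or apply $I-\widehat\Pi$. Since
$\|\widehat\Psi-\Psi_F\|=O(s)$, the two expansions follow. The last claim follows
from the Donsker theorem for orthants under a convergent sequence of laws
\citep[Section~2.8.3]{vdVW}. \qed

\medskip
\noindent\emph{Proposition~\ref{prop:fail}.} Regularity for large $n$ follows
from Proposition~\ref{prop:reg} and from
$\Sigma_{p,F}\succeq(1-p)\Sigma_{0,F}$. Let $A_n=\widehat L_n-F_0$,
$B_n=\xi_{F_0}(A_n)$ and $C_n=A_n^{(1)}\otimes A_n^{(2)}$. The reciprocal
$\widehat t$ of the IBM estimate minimises $f(t)=t\|B_n-tC_n\|_G$ over
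$[1,1/\theta_n]$, and the IBM statistic is $nf(\widehat t)^2$. Direct expansion
gives
\[
 B_n=p\Delta+O_P(n^{-1/2}),\qquad C_n=p^2\Delta+O_P(pn^{-1/2}),\qquad
 \sqrt n\,(B_n-C_n/p)=\xi_F(\G_n)+o_P(1).
\]
Since $\Psi_F=\Delta$, the $L^2(G)$-distance from $B_n$ to the line $\R C_n$ is
$n^{-1/2}(\|\ell_F(\G_n)\|_G+o_P(1))$. By Lemma~\ref{lem:oracle} below,
$\|\ell_F(\G_n)\|_G$ is bounded away from $0$ in probability. As
$\sqrt n\,p^2\to0$, it follows that $\inf_{t\ge1/(2p)}f(t)/p\to\infty$ in
probability.

On $[1,1/(2p)]$ we have, uniformly, $f(t)=tp(1-tp)\|\Delta\|_G(1+o_P(1))$. Hence
$\widehat t\to1$, and the statistic is $np^2\|\Delta\|_G^2(1+o_P(1))\to\infty$.

The null-form bootstrap statistic is at most
$\widehat t^{\,2}(3+2\widehat t)^2\|\G_n^\zeta\|^2$, where $\G_n^\zeta$ is the
multiplier empirical process. The symmetrisation argument of Lemma~\ref{lem:emp}
gives $\EE\|\G_n^\zeta\|=O(1)$. The critical value is therefore $O_P(1)$. \qed

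\subsection{Proof of Lemma~\ref{lem:hedge}}

Condition on $(Y_i)_{i>N'}$. This fixes $\widehat\Sigma$ and $t$, and makes $h_k$
predictable.

(i) The indicator in \eqref{eq:hedge} keeps $V_k$ in $[0,1]$. The increments have
non-positive conditional means, and these are zero if $b=0$.

(ii) Let $\Gamma=\EE\,Y_1\otimes Y_1$, and write
$|T|_*=|\tr T|+\|T\|_{\rm op}$ for a trace-class operator $T$. A variance
computation, for the trace and for the Hilbert--Schmidt norm, gives
$|\widehat\Sigma-\Gamma|_*=O_P(\kappa^2N^{-1/4})$. In particular
$\tr\widehat\Sigma=O_P(1)$. Since $a\le\eps+\PP_Z(\|Z\|_G^2>t)$, Markov's
inequality gives $t=O_P(1)$. We may therefore argue on an event where $t$ is
bounded.

The derivatives of $g$ vanish outside $\{\|x\|_G^2\le t+\eps\}$, and $D^2g(x)$ is
a linear combination of $I$ and $x\otimes x$. It follows that
\[
 \|D^iu_k\|\le C\eps^{-i}\quad(i=1,2,3),\qquad
 |\tr(D^2u_k(x)\,T)|\le C\eps^{-2}|T|_* .
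\]
Expand $u_k(S_k)$ and $u_{k-1}(S_{k-1})=\EE_Zu_k(S_{k-1}+Z/\sqrt{N'})$ around
$S_{k-1}$. Using $\EE_Z\|Z\|_G^3\le3\kappa^3$, we get
\begin{equation}\label{eq:taylor}
 u_k(S_k)-u_{k-1}(S_{k-1})=\frac{\langle h_k,Y_k\rangle_G}{\sqrt{N'}}
 +\frac{\tr\bigl(D^2u_k(S_{k-1})(Y_k\otimes Y_k-\widehat\Sigma)\bigr)}{2N'}
 +O\Bigl(\frac{\kappa^3}{\eps^3N^{3/2}}\Bigr).
\end{equation}
Sum over $k$, and split $Y_k\otimes Y_k-\widehat\Sigma$ as
$(Y_k\otimes Y_k-\Gamma)+(\Gamma-\widehat\Sigma)$. Four terms have to be bounded.
\begin{itemize}
\item The first part gives a martingale, whose maximum is
$O_P(\eps^{-2}\kappa^2N^{-1/2})$ by Doob's inequality.
\item The second part contributes $O_P(\eps^{-2}\kappa^2N^{-1/4})$.
\item The remainders sum to $O(\eps^{-3}\kappa^3N^{-1/2})$.
\item The penalties $b\|h_k\|_G/\sqrt{N'}$ sum to $O(\eps^{-1}b\sqrt N)$.
\end{itemize}
By \eqref{eq:cond}, all four are $o_P(\eps)$. Let $V_k^*$ be defined by
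\eqref{eq:hedge} without the indicator. We have shown that
$\max_k|V_k^*-u_k(S_k)|=o_P(\eps)$. Now $u_k\in[\eps,1-\eps]$ and
$\kappa\|h_k\|_G/\sqrt{N'}=o(\eps)$. By induction on $k$, all the indicators
equal $1$ with probability tending to one. Thus
\[
 V=g(S)+o_P(\eps).
\]
Taking conditional expectations in \eqref{eq:taylor}, with the same bounds, gives
$\EE[g(S)\mid\widehat\Sigma]=a+o_P(1)$.

The vector $S$ is independent of $t$. By equicontinuity,
$\PP(t<\|S\|_G^2\le t+\eps)\to0$. Outside this event, $g(S)$ equals $1-\eps$ if
$\|S\|_G^2>t$, and $\eps$ otherwise. So both $V$ and $\1\{V\ge1-2\eps\}$ equal
$\1\{\|S\|_G^2>t\}+o_P(1)$, and $\Phi_n(t)\to1-\alpha$ in probability. Finally,
given $t$, the events $\{\|S\|_G^2>t\}$ and $\{\|S\|_G^2>z_n\}$ differ with
probability $|\Phi_n(t)-\Phi_n(z_n)|+o(1)=o_P(1)$. \qed

\begin{lemma}\label{lem:oracle}
Along a regular sequence, let $\Phi_n$ be the cdf of $\|Z\|_G^2$ for
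$Z\sim\mathcal N(0,\Sigma_{p,F})$. The $\Phi_n$ are uniformly equicontinuous. For
any $n'\to\infty$,
\[
 \sup_x\bigl|\PP(\|\ell_F(\G_{n'})\|_G^2\le x)-\Phi_n(x)\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
By (R3), $\|Z\|_G^2$ is the sum of $\mu\chi_1^2$, with $\mu\ge c$, and an
independent variable. The $\chi_1^2$ density is decreasing, so an interval of
length $s$ has probability at most $\sqrt{s/c}$.

Now apply \eqref{eq:taylor} to the bounded centred vectors
$\ell_F(\e_{X_i}-L)$, with $\widehat\Sigma$ replaced by $\Sigma_{p,F}$ and $\eps$
fixed. Taking expectations gives $\EE g(\ell_F(\G_{n'}))-\EE g(Z)\to0$, uniformly
over bounded $t$. Let $\eps\to0$, and use Markov's inequality for large $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Since $\tau$ is a stopping time, the later observations are i.i.d.\ with cdf $L$
given Stage~1. Also $\tau\ge\min(\sqrt n,\lfloor n/4\rfloor)$, so
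$4\le\Lambda\le n$ and $\Lambda=O(\sqrt n)$.

(i) Condition on Stage~1. By Lemma~\ref{lem:emp}, each of the events
$\{\|\widetilde L-L\|>r_m\}$ and $\{\|L'-L\|>r_N\}$ has probability at most
$\eps$. Outside the second, $\delta(L',p)\le(d+1)r_N$ by
Lemma~\ref{lem:inv}(i). Outside the first, Lemma~\ref{lem:fit} shows that the
conditional mean of $Y_i$ given Stages 1--2 has norm at most $b$. By
Lemma~\ref{lem:hedge}(i) and Markov's inequality, $V\ge1-2\eps$ then has
conditional probability at most $a/(1-2\eps)=\alpha-2\eps$. The three bounds add
up to $\alpha$.

(ii) By (R2), $c/(d+1)\le\|F-F_0\|\le1$, so $\lambda\asymp\sqrt n\,p\to\infty$.
The event
\[
 \Omega_n=\{\lambda/3\le\Lambda\le2\lambda,\ \|\widetilde L-L\|\le r_m\}
\]
has probability tending to one. We condition on Stages 1--2, and all bounds below
are uniform on $\Omega_n$. We have $\eps\to0$, $1/\eps=O(\log\Lambda)$ and
$r_m^2=O(\Lambda^{1/2}\log\Lambda/n)$. Hence $r_m/p\to0$, and
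Lemma~\ref{lem:fit} gives
\[
 \|\widehat\ell-\ell_F\|_{\rm op}\to0,\qquad b\sqrt N=O(\Lambda^{-1/2}\log\Lambda).
\]
Since $N^{-1/4}=O(\Lambda^{-1/2})$, condition \eqref{eq:cond} holds. Let $\G'$ be
the empirical process of the $N'$ observations that enter $S$. Then
$S=\widehat\ell(\G')+\sqrt{N'}\,\widehat\ell(L-F_0)$, so that
\begin{equation}\label{eq:S}
 S=\ell_F(\G')+o_P(1).
\end{equation}
By Lemma~\ref{lem:oracle}, Lemma~\ref{lem:hedge}(ii) applies with
$z_n=z_{p,F}$.

The process $\G'$ omits only an initial and a final stretch of the sample, both
of length $o(n)$. The maximal inequality of Lemma~\ref{lem:emp} therefore gives
$\|\G'-\G_n\|=o_P(1)$, unconditionally. By equicontinuity,
$\1\{\|S\|_G^2>z_{p,F}\}=\psi_n^\circ$ with probability tending to one. The
second rejection event in $\psi_n$ has probability at most
$\EE\,\eps(\Lambda)\to0$. This proves the equivalence, and
Lemma~\ref{lem:oracle} gives the limiting level. The statement on the IBM test
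follows from Proposition~\ref{prop:reg}(i).

(iii) By Lemma~\ref{lem:inv}(i),
\[
 \min_q\delta(L',q)\ge\rho(L)-\|L'-L\|=\rho(L)-O_P(n^{-1/2}).
\]
It is thus enough to show that $r_N=o_P(\rho(L))$. In the first case, use
$\eps(\Lambda)\ge\eps(n)$. In the second, Lemma~\ref{lem:emp} gives
$\sqrt n\,r_N=O_P(\sqrt{\log(2+\lambda)})$, while $\sqrt n\,\rho(L)\to\infty$ and
$\lambda=O(\sqrt n\,\rho(L))$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Put $\varphi_n=\alpha$ for $n<4$. Otherwise run Stages 1--2, and write
$A=L-F_0$ and $\widetilde A=\widetilde L-F_0$. Steps 1--3 build a test with
properties (i) and (ii). Step~4 modifies it to obtain (iii), and Step~5 proves
the converse.

\paragraph{Step 1: eliminating the weight.} Let $Q$ be the first of the forms
$Q_k$ that maximises $|Q_k(\widetilde A,F_0)|$, and let $\beta,\gamma$ be as in
\eqref{eq:elim}. Define
\[
 P(w,q)=q^{d-1}(w+qF_0)-\bigotimes_j\bigl(qF_{0,j}+w^{(j)}\bigr),\qquad
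 R(w)=P\bigl(\beta(w)w,\gamma(w)\bigr).
\]
The polynomial $P$ is homogeneous of degree $d$, and $R$ is homogeneous of degree
$2d$. For $L=L_{p,F}\in\Po$, \eqref{eq:elim} gives
$R(A)=\beta(A)^dP(A,p)=0$. Let $\check R$ be the symmetric $2d$-linear form of
$R$. It satisfies
\[
 \|\check R(w_1,\dots,w_{2d})\|\le(3+3^d)\prod_s\|w_s\| .
\]

\paragraph{Step 2: bounded increments with mean zero.} Let
$\widehat\omega=\beta(\widetilde A)^d\,\widehat p^{\,d-1}$. If
$\widehat\omega=0$, put $\varphi_n=\alpha$. Otherwise let
$\nu=\lceil\Lambda^{1/5}/\widehat p^{\,2}\rceil$. Cut the remaining data into
$M=\lfloor N/(2d\nu)\rfloor$ blocks, each made of $2d$ groups of $\nu$
observations.

Within a group, add up the terms $\e_{X_i}-F_0$ until the norm of the sum exceeds
$2\nu\widehat p$ or the group is exhausted. Let $\sigma$ be the number of terms
used, and let $W$ be the sum divided by $\nu$. Then
$\|W\|\le2\widehat p+1/\nu\le3\widehat p$. Given Stages 1--2, Wald's identity
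gives $\EE W=(\EE\sigma/\nu)A$. Each block yields a vector
\[
 Y=\frac{\sqrt{2d\nu}}{\widehat\omega}\,(I-\widehat\Pi)\,\check R(W_1,\dots,W_{2d}),
\]
whose norm is at most
\[
 \kappa:=\max\bigl\{1,\ (3+3^d)\sqrt{2d\nu}\,(3\widehat p)^{2d}/|\widehat\omega|\bigr\}.
\]
The $W_s$ are independent, so under the null
\[
 \EE\check R(W_1,\dots,W_{2d})=(\EE\sigma/\nu)^{2d}R(A)=0 .
\]
Let $\varphi_n$ be the value $V$ computed from these $M$ vectors with $a=\alpha$
and $b=0$. Lemma~\ref{lem:hedge}(i) gives $\EE[\varphi_n\mid\text{Stages 1--2}]=\alpha$
for every $L\in\Po$.

\paragraph{Step 3: equivalence with the oracle.} Work conditionally on the event
$\Omega_n$ of Appendix~\ref{app:main}. There $\|\widetilde A-A\|=o(p)$ and
$\widehat p/p\to1$. By Lemma~\ref{lem:minor}(iii) and the choice of $Q$, we have
$|\beta(\widetilde A)|\asymp p$, and hence $\beta(A)/\beta(\widetilde A)\to1$.
It follows that
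\[
 |\widehat\omega|\asymp p^{2d-1},\qquad \nu p^2\asymp\Lambda^{1/5},\qquad
 \kappa^2=O(\nu p^2),\qquad M\asymp\Lambda^{9/5}.
\]
Thus $\kappa^2M^{-1/4}=O(\Lambda^{-1/4})$, and \eqref{eq:cond} holds with $M$ in
place of $N$.

Near $A$ we have $R(w)=\beta(w)^dP(w,\pi(w))$ with $\pi=\gamma/\beta$. Here
$\pi(A)=p$, and $D\pi(A)$ is bounded. At $(A,p)$, the derivative of $P$ in $w$ is
$p^{d-1}\xi_F$. By Euler's identity, its derivative in $q$ is $p^{d-1}\Psi_F$.
Therefore
\[
 DR(A)[w]=\beta(A)^dp^{d-1}\bigl(\xi_F(w)+D\pi(A)[w]\,\Psi_F\bigr).
\]
Since $\|(I-\widehat\Pi)\Psi_F\|_G\to0$, the operator
$\widehat\omega^{-1}(I-\widehat\Pi)DR(A)$ is within $o(1)$ of $\ell_F$ in norm.

Within one block, let $E_s$ be the empirical cdf of group $s$ minus $L$. Let
$\bar E$ be the average of the $E_s$, and put $E^*=\max_s\|E_s\|$ and
$Y^\circ=\sqrt{2d\nu}\,\ell_F(\bar E)$. Let $\mathcal E$ be the event that, in
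every group, all partial sums of $\e_{X_i}-L$ have norm at most $\nu p/2$.
Lemma~\ref{lem:emp} gives
\[
 \PP(\mathcal E^c)=O\bigl((\nu p^2)^{-2}\bigr),\qquad \EE E^{*4}=O(\nu^{-2}).
\]
On $\mathcal E$, for large $n$, no group stops early, and $W_s=A+E_s$ with
$\|E_s\|\le p/2$. Expanding $\check R$ and using $R(A)=0$, we get on $\mathcal E$
\[
 \|Y-Y^\circ\|_G\le\sqrt\nu\,\bigl(o(1)E^*+O(E^{*2}/p)\bigr).
\]
The mean square of the right-hand side is $o(1)+O(1/(\nu p^2))\to0$. On the
complement, $\EE\|Y\|_G^2\1_{\mathcal E^c}\le\kappa^2\PP(\mathcal E^c)\to0$, and
$\EE\|Y^\circ\|_G^2\1_{\mathcal E^c}\to0$ by the Cauchy--Schwarz inequality. Hence
$\EE\|Y-Y^\circ\|_G^2\to0$, and in particular $\EE\|Y\|_G^2=O(1)$.

The differences $Y-Y^\circ$ are centred and independent across blocks. So
\eqref{eq:S} holds, with $\G'$ the empirical process of the blocks that enter
$S$. As $M\to\infty$, only $o(n)$ observations are omitted. The argument
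following \eqref{eq:S} now gives $\varphi_n-\psi_n^\circ=o_P(1)$.

\paragraph{Step 4: consistency.} For a rational linear combination $Q$ of minors,
let $f_Q(q)=Q(A+qF_0,A+qF_0)$. This polynomial has degree at most $k$, where
$k=1$ if $F_0$ is a product and $k=2$ otherwise. Consider the resultants
$\operatorname{Res}(f_Q,f_{Q'})$, taken in formal degree $k$. They form a
countable family $\mathsf R_1(L),\mathsf R_2(L),\dots$ of polynomials of degree
at most $4$, each involving finitely many values of $L$. They vanish on $\Po$,
where $p$ is a common root.

Let $L\notin\mathcal V$. By Lemma~\ref{lem:minor}(i), the $f_Q$ have no common
complex root. By Lemma~\ref{lem:minor}(i)--(ii), some $f_Q$ has degree exactly
$k$. Some $f_{Q'}$ is non-zero at each of its at most two roots. Hence
$\mathsf R_i(L)\ne0$ for some $i$.

Rescale each $\mathsf R_i$ so that it is $1$-Lipschitz on cdfs, and equals
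$\EE_L\mathsf h_i(X_1,\dots,X_4)$ for a kernel with $|\mathsf h_i|\le1$. Let
$s_n=\sup_i|\mathsf R_i(\widetilde L)|$. If $s_n\le n^{-1/4}$, keep the test of
Step~2. Otherwise take the first $i$ with
$|\mathsf R_i(\widetilde L)|\ge s_n/2$, and let $\eta$ be the sign of
$\mathsf R_i(\widetilde L)$. For each of $\lfloor N/4\rfloor$ disjoint quadruples
of remaining observations, toss a coin with success probability
$(1+\eta\,\mathsf h_i)/2$. Apply the one-sided randomised binomial test of exact
size $\alpha$, and let $\varphi_n$ be its rejection probability given the data.

The choice between the two tests depends only on Stages 1--2, and the coins are
fair under the null. So (i) is preserved. Since $m$ is at least of order
$n^{3/4}$, we have $\|\widetilde L-L\|=O_P(n^{-3/8})$. Under the null it follows
that $\PP(s_n>n^{-1/4})\to0$, so (ii) is preserved. For fixed
$L\notin\mathcal V$, $s_n$ tends in probability to
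$s=\sup_i|\mathsf R_i(L)|>0$. With probability tending to one, the binomial test
is used and the coins have success probability at least $1/2+s/8$. This proves
(iii).

\paragraph{Step 5: the converse.} Let $\varphi$ satisfy (i). The map
$\mu\mapsto\int\varphi\,d\mu^{\otimes n}$ is defined for complex measures and is
continuous in total variation. Write complex measures $H_j$ of mass one as affine
combinations of finitely many probability measures, and let $H=\bigotimes_jH_j$.
The value of the map at $L_{q,H}$ is a polynomial in $q$ and in the coefficients.
It equals $\alpha$ when $q\in\Theta$ and the combinations are convex. It
therefore equals $\alpha$ identically.

This settles case (a) of the definition of $\mathcal V$ when $q\ne0$. In the
remaining cases, $A$ is a limit in total variation of measures $q(H-F_0)$.
\begin{itemize}
\item In case (a) with $q=0$, $A=\bigotimes_jh_j$ for signed measures $h_j$. Take
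$qH=\bigotimes_j(h_j+sF_{0,j})$ and let $s\to0$. The total mass $q$ is non-zero
for small $s\ne0$, and tends to $0$.
\item In case (b), take $H_j=F_{0,j}+A^{(j)}/q$ and let $q\to\infty$. \qed
\end{itemize}

\section{An example showing that the ranges are optimal}\label{app:example}

Let $d=2$ and $\Theta=[0,1]$, and let $F_0=G$ be uniform on the unit square.
Write $U_s$ for the uniform cdf on $[0,s]$. Put $f=U_{1/2}-U_1$,
$f'=U_{1/4}-U_1$ and
\[
 F=U_{1/2}\otimes U_{1/2},\qquad F'=U_{1/4}\otimes U_{1/4},\qquad
 L^\eta=\tfrac12F_0+\tfrac12(U_{1/2}+\eta f)\otimes U_{1/2}.
\]
For $0\le\eta\le1/2$, $L^\eta$ is a cdf, and $L^0=L_{1/2,F}$.

We first check that $\Sigma_{0,F}\ne0$. Otherwise $\ell_F$ would annihilate every
$w$ of mass zero with a bounded density on the square. But $\xi_F(w)=w$ on the
infinite-dimensional space of such $w$ with zero marginals, and $I-\Pi_F$ has a
one-dimensional kernel. The same holds for $F'$. By Proposition~\ref{prop:reg},
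both contaminants give regular sequences whenever $p\le1/2$ and
$\sqrt n\,p\to\infty$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item We have $\rho(L^\eta)\ge\eta/20$. Yet $L^\eta\in\mathcal V$, and the IBM
contrast of $L^\eta$ vanishes at the weight $1/2$.
\item If tests $\chi_n$ satisfy $\chi_n-\psi_n^\circ=o_P(1)$ under $L^0$, then
their power tends to $\alpha$ along some sequence $L^{\eta_n}$ with
$\sqrt n\,\rho(L^{\eta_n})\to\infty$.
\item If $\sqrt n\,p$ is bounded, no sequence of tests is asymptotically
equivalent to the oracle test both at $(p,F)$ and at $(p,F')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The last two claims hold because $L^\eta-F_0/2$ is of product form. The
linear form
\[
 J(w)=w(\tfrac12,\tfrac12)-\tfrac12w^{(1)}(\tfrac12)-w^{(2)}(\tfrac12)
\]
has norm at most $5/2$, and $J(L^\eta-F_0)=\eta/8$. For a null difference
$A'=L_{q,H}-F_0$, we have $J(A')=A'^{(2)}(\frac12)\,(H_1(\frac12)-1)$. If
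$\|L^\eta-L_{q,H}\|<1/4$, then $A'^{(2)}(\frac12)>0$, so $J(A')\le0$. Hence
$\rho(L^\eta)\ge\min(1/4,\eta/20)=\eta/20$.

(ii) Fix $h>0$. The density ratio of $L^{h/\sqrt n}$ to $L^0$ is
$1+O(n^{-1/2})$, so the $n$-sample laws are contiguous. Moreover
$\xi_F(f\otimes U_{1/2})=0$, so the oracle statistic acquires no drift. The power
of $\chi_n$ at $L^{h/\sqrt n}$ therefore tends to $\alpha$. Let $h\to\infty$
slowly enough and apply (i).

(iii) The two oracle statistics are $n\|\ell_F(\widehat L_n-F_0)\|_G^2$ and
$n\|\ell_{F'}(\widehat L_n-F_0)\|_G^2$. Their critical values converge to
$z_{0,F}$ and $z_{0,F'}$. The sequence $L_{h/\sqrt n,F'}$ is contiguous to both
null sequences. Along it, the second oracle test rejects with limiting
probability $\alpha$, because $\ell_{F'}(F'-F_0)=0$. On the other hand,
\[
 \xi_F(F'-F_0)=f'\otimes f'-f'\otimes f-f\otimes f'
\]
is not proportional to $\Psi_F=f\otimes f$. So $\ell_F(F'-F_0)\ne0$, and the
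limiting rejection probability of the first oracle test exceeds $\alpha$ for
large $h$. A test equivalent to both would have two different limiting powers.
\end{proof}

\end{document}
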